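\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cc}{\mathbf c}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathsf M}
\newcommand{\Real}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Finite-time distribution of the log-gamma polymer on a strip}
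\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stationary measure of the log-gamma polymer on a strip is the top layer of a two-layer Whittaker process. We show that the polymer at a finite time is described by a Whittaker process whose number of layers grows with time, with an explicit boundary state. This gives contour integral formulas for the distribution of the partition function at every time, for point-to-point and for stationary initial data. As an application, we express the Laplace transform of the fundamental solution of the stochastic heat equation on $[0,L]$, with arbitrary boundary parameters, as a limit of these integrals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}
In the quadrant and in the half-quadrant, the partition function of the log-gamma polymer \cite{Sep} has a Laplace transform given by explicit contour integrals \cite{COSZ,OSZ,BBC}. Much less is known when the polymer is confined between two walls. Barraquand, Corwin and Yang \cite{BCY} found the stationary measure of this model. Barraquand \cite{Bar} obtained integral formulas for that measure and deduced the growth rate of the free energy, and Bryc and Weso\l owski \cite{BW} established its phase diagram. None of these results gives the distribution of the free energy at a given time.

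The same question is open for the KPZ equation on an interval. Its large time cumulants were computed by physics methods in \cite{BLD}, where the authors point out that its distribution is unknown. Finite-time formulas in finite volume are available at zero temperature, notably for TASEP on a ring \cite{Pro16,BL}. The free boundary $q$-Whittaker processes of \cite{HW} also have two boundaries, but we do not know how to extract from them a homogeneous polymer at a fixed time.

\medskip
In this article we compute the finite-time distribution of the log-gamma polymer on a strip of width $N$.
\begin{enumerate}
\item We prove contour integral formulas for the law of the partition function after any number $n$ of rows, for point-to-point and stationary initial data (Theorems \ref{th:wedge} and \ref{th:stat}). The one-point formula of \cite{Bar} is the case $n=0$ of the second one.
\item We describe the whole free energy profile at time $n$ as the top layer of a multi-layer Whittaker process (Theorem \ref{th:layers}).
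\item We deduce an expression for the law of the open KPZ equation at a fixed time, as a limit of explicit integrals (Corollary \ref{cor:KPZ}).
\end{enumerate}
The main difficulty is the range $n>N$, where a path can travel back and forth between the walls. This range contains both the relaxation scale $n\asymp N^{3/2}$ and the KPZ equation scale $n\asymp N^2$.

\subsection{Definition of the model}
Fix $N\geq2$ and consider the strip $\{(i,j)\in\Z^2: j\leq i\leq j+N\}$.

\begin{definition}\label{def:model}
Let $\alpha>0$ and $u,v>-\alpha$. Let $\omega_{i,j}$ be independent inverse gamma variables, with parameter $\alpha+u$ if $i=j$, $\alpha+v$ if $i=j+N$, and $2\alpha$ otherwise. Given $Z(i,0)$ for $1\leq i\leq N$, define for $j\geq1$
\begin{equation}\label{eq:rec}
Z(i,j)=\omega_{i,j}\big(Z(i-1,j)+Z(i,j-1)\big),
\end{equation}
with $Z=0$ outside the strip. We write $Z_n=Z(n+N,n)$.
\end{definition}

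The \emph{point-to-point} initial data is $Z(i,0)=\mathbf 1_{i=1}$. In that case $Z_n$ is the sum, over up-right paths in the strip from $(1,1)$ to $(n+N,n)$, of the product of the weights along the path.

To describe the stationary initial data we need some notation. Write $\Sigma x$ for the sum of the coordinates of a vector $x$. For $x\in\R^m$ and $y\in\R^{m'}$ with $m'\in\{m-1,m\}$, set
\begin{align*}
\Psi_a(x/y)&=\exp\Big(-a(\Sigma x-\Sigma y)-\sum_{i=1}^{m'}e^{y_i-x_i}-\sum_{i=1}^{m-1}e^{x_{i+1}-y_i}\Big),\\
B_u(x)&=e^{-u(x_1-x_2+x_3-\cdots)}.
\end{align*}
For $u,v>0$, the two-layer Whittaker process is the probability measure on $\la^0,\dots,\la^N\in\R^2$ given by
\begin{equation}\label{eq:twolayer}
\frac1{\mathcal Z_N}\,\delta_0(\la^0_1)\,B_u(\la^0)\prod_{i=1}^N\Psi_\alpha(\la^i/\la^{i-1})\,B_v(\la^N).
\end{equation}
The \emph{stationary} initial data is $Z(i,0)=e^{\la_1^i}$, independent of the weights. By \cite{BCY}, the law of the increments of $\log Z$ along a row is then the same for every row. By \cite{Bar},
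\[
\mathcal Z_N=\int_{\I\R}\frac{dy}{2\I\pi}\frac{\Gamma(u\pm y)\Gamma(v\pm y)\Gamma(\alpha\pm y)^N}{2\Gamma(\pm2y)},
\]
where $\Gamma(a\pm y)=\Gamma(a+y)\Gamma(a-y)$.

\subsection{Main results}
Throughout the paper, $z>0$ and
\[
p=\min\{n,N\},\qquad t=\max\{n-N,0\},\qquad G(\alpha)=\Gamma(u+\alpha)\Gamma(v+\alpha)\Gamma(2\alpha)^{N-1}.
\]
Define
\[
\phi_n(w)=\Gamma(v+w)\,\Gamma(w+\alpha)^{N-p}\,\Gamma(w-\alpha)^{p-t}\,\Gamma(-w-\alpha)^{t},
\]
and, for a function $\varphi$ of one variable,
\begin{equation}\label{eq:defI}
\mathcal I_m[\varphi]=\frac1{m!}\int_{\mathcal C^m}\ \prod_{1\leq i<j\leq m}\frac{\Gamma(w_i+w_j)^2}{\Gamma(w_i-w_j)\Gamma(w_j-w_i)}\ \prod_{i=1}^m z^{-w_i}\varphi(w_i)\frac{dw_i}{2\I\pi}.
\end{equation}
The contour is as follows. Let $\mathcal P$ be the set of poles of $\Gamma(-w-\alpha)^t$, together with those of $\Gamma(u-w)$ in the stationary case. Choose $\eta>\max\{\alpha,-u,-v\}$ not in $\mathcal P$. Then $\mathcal C$ is the upward line $\eta+\I\R$, together with a small clockwise circle around each of the finitely many points of $\mathcal P$ to the left of this line.

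In the next two theorems we assume that none of $2\alpha$, $\alpha-u$, $\alpha-v$ is a nonnegative integer. The left-hand sides are continuous in the parameters, so the excluded values are obtained by taking a limit.

\begin{theorem}\label{th:wedge}
For the point-to-point initial data and every $n\geq1$,
\begin{equation}\label{eq:wedge}
\E\big[e^{-zZ_n}\big]=\frac{z^{p\alpha}}{G(\alpha)^n\,G(-\alpha)^t}\ \mathcal I_{n+t}\big[\Gamma(u+w)\phi_n(w)\big].
\end{equation}
The integral converges absolutely.
\end{theorem}

For $n\geq N$, this is an integral over $2n-N$ variables, with one-variable factor
\[
\Gamma(u+w)\,\Gamma(v+w)\,\Gamma(w-\alpha)^{2N-n}\,\Gamma(-w-\alpha)^{n-N}.
\]

\begin{theorem}\label{th:stat}
Let $u,v>0$. For the stationary initial data and every $n\geq0$,
\begin{equation}\label{eq:stat}
\E\Big[2K_0\big(2\sqrt{zZ_n}\big)\Big]=\frac{\Gamma(u+\alpha)^p}{\Gamma(u-\alpha)^p}\,\frac{z^{p\alpha}}{\mathcal Z_N\,G(\alpha)^n\,G(-\alpha)^t}\ \mathcal I_{n+t+2}\big[\Gamma(u-w)\phi_n(w)\big],
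\end{equation}
where $K_0$ is the modified Bessel function. The integral converges absolutely.
\end{theorem}

Both theorems are proved in Section \ref{sec:continuation}. The Mellin transform in $z$ of the left-hand side of \eqref{eq:stat} is $\Gamma(\sigma)^2\E[Z_n^{-\sigma}]$, so \eqref{eq:stat} determines the law of $Z_n$. The same Bessel transform appears in \cite{BCFV} for the stationary KPZ equation on the line.

\begin{remark}
For $n=1$, \eqref{eq:wedge} is the Mellin--Barnes formula for a product of $N+1$ inverse gamma variables. For $n=0$, the substitution $w_{1,2}=\sigma/2\pm y$ turns \eqref{eq:stat} into the one-point case of \cite[Theorem 1.11]{Bar}.
\end{remark}

Now let $Z^{\rm SHE}(\tau,x)$ solve $\partial_\tau Z=\frac12\partial_x^2Z+Z\xi$ on $[0,L]$, where $\xi$ is space-time white noise, with
\[
\partial_xZ|_{x=0}=(u-\tfrac12)Z,\qquad \partial_xZ|_{x=L}=-(v-\tfrac12)Z,\qquad Z(0,\cdot)=\delta_0.
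\]
Its logarithm is the narrow wedge solution of the open KPZ equation \cite{CS,Par}.

\begin{corollary}\label{cor:KPZ}
Let $L,\tau,\zeta>0$ and $u,v\in\R$. Set $\delta=L/N$, $\alpha=\frac12+\delta^{-1}$, $n=\lfloor\tau/(2\delta^2)\rfloor$ and $z=\zeta\delta^{-2n-N}$. Then $\E\big[e^{-\zeta Z^{\rm SHE}(\tau,L)}\big]$ is the limit, as $N\to\infty$, of the right-hand side of \eqref{eq:wedge}, extended by continuity at the excluded parameters.
\end{corollary}

Corollary \ref{cor:KPZ} is proved in Section \ref{sec:KPZ}.

\begin{remark}
The number of integrations grows with time. We do not reduce \eqref{eq:wedge} to a Fredholm Pfaffian, and we do not evaluate the limit in Corollary \ref{cor:KPZ} in closed form.
\end{remark}

\subsection{Multi-layer Whittaker processes}\label{sec:introlayers}
Let $f_\theta(r)=e^{-\theta r-e^{-r}}$. For $\theta>0$, the density of the logarithm of an inverse gamma variable is $f_\theta/\Gamma(\theta)$. If we drop the factors $1/\Gamma(\theta)$, the model makes sense for all real $\alpha,u,v$, with a possibly infinite measure on the weights. For the point-to-point initial data, let $P_n$ be the image of this measure under the map to the profile
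\[
h=(h_0,\dots,h_N),\qquad h_i=\log Z(n+i,n).
\]
The multipoint Laplace transforms of $P_n$ are entire functions of $(\alpha,u,v)$ (Lemma \ref{lem:entire}). It is therefore enough to describe $P_n$ on an open set of parameters, and the convenient choice is $\alpha<0$.

\begin{theorem}\label{th:layers}
Let $\alpha<-1$, $|u|,|v|<1$ and $n\geq1$. Up to an explicit constant, $P_n$ is the marginal of the top layer $(\la_1^0,\dots,\la^N_1)$ under the signed measure
\[
Y_n(\la^0)\prod_{i=1}^N\Psi_\alpha(\la^i/\la^{i-1})\,B_v(\la^N)\,d\la^0\cdots d\la^N,\qquad \la^i\in\R^{n+\max\{n+i-N,0\}},
\]
where $Y_n$ is a function on $\R^{n+t}$ with Whittaker transform
\[
\frac1{\Gamma(u-\alpha)^t}\prod_{i<j}\Gamma(w_i+w_j)\prod_i\Gamma(u+w_i)\left(\frac{\Gamma(-\alpha-w_i)}{\Gamma(w_i-\alpha)}\right)^{t}.
\]
\end{theorem}

Theorem \ref{th:layers} is part of Proposition \ref{prop:dynamics}, which also gives the constant. The bulk and right boundary weights are those of the two-layer process, so the local moves of \cite{BCY} still apply there. They rest on the geometric Bender--Knuth involution, as in \cite{OSZ}. The diagonalization of the kernels $\Psi_\alpha$ follows \cite{Bar}. Using many layers to reach the height, and not only its increments, is an idea from Lazarescu's work on the current cumulants of open ASEP \cite{Laz}; see also \cite{Pro24}.

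The new ingredient is the boundary state $Y_n$. Once $n\geq N$, each time step adds two layers and multiplies its transform by a ratio of Gamma functions. We prove that $Y_n$ nevertheless remains an alternating exponential in its top coordinates, with all the new structure confined to its last $t$ coordinates. This is what allows the left boundary move to be repeated indefinitely.

\subsection{Outline}
Section \ref{sec:states} contains the local moves and the construction of the boundary states. Section \ref{sec:process} proves the three theorems. Section \ref{sec:KPZ} treats the KPZ equation.

\section{Local moves and boundary states}\label{sec:states}

\subsection{Background on Whittaker functions}
For $x\in\R^m$ let $x^*=(-x_m,\dots,-x_1)$. The definition of $\Psi_a$ gives
\begin{equation}\label{eq:reflect}
\Psi_a(x/y)=\begin{cases}\Psi_a(y^*/x^*)&\text{if $x$ and $y$ have the same length,}\\ \Psi_{-a}(x^*/y^*)&\text{otherwise,}\end{cases}
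\end{equation}
and, for $r\in\R$ and $\nu$ of the same length as $\kappa$ or one shorter,
\begin{equation}\label{eq:flip}
\Psi_a\big((r,\nu)/\kappa\big)=e^{-ar-e^{\kappa_1-r}}\,\Psi_{-a}(\kappa/\nu).
\end{equation}
Operators act on the right. For $x,y$ of the same length, set
\[
(YU_a)(x)=\int Y(y)\Psi_a(x/y)\,dy,\qquad (YD_a)(y)=\int Y(x)\Psi_a(x/y)\,dx.
\]
We write $D_a^-$ for the second operator when $y$ is shorter than $x$. We also define
\[
\Lambda_\eps^k(x)=B_\eps(x)\,e^{-e^{-x_k}}\quad(x\in\R^k),\qquad H_\eps(w)=\prod_{i<j}\Gamma(w_i+w_j)\prod_i\Gamma(\eps+w_i).
\]

The Whittaker functions are $\psi_w(x)=e^{-wx}$ for $m=1$, and
\[
\psi_{w_1,\dots,w_m}(x)=\int_{\R^{m-1}}\Psi_{w_m}(x/y)\,\psi_{w_1,\dots,w_{m-1}}(y)\,dy.
\]
They satisfy $\psi_w(x^*)=\psi_{-w}(x)$, $|\psi_w|\leq\psi_{\Real w}$, and $\psi_w(x+\ell)=e^{-\ell\Sigma w}\psi_w(x)$, where $\ell\in\R$ is added to every coordinate. We use three known results.

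\smallskip
\noindent\emph{Baxter relation} \cite{GLO}. If $\Real(a+w_i)>0$ for all $i$, then $\psi_wD_a=\prod_i\Gamma(a+w_i)\,\psi_w$. By \eqref{eq:reflect}, $\psi_wU_a=\prod_i\Gamma(a-w_i)\,\psi_w$ if $\Real(a-w_i)>0$ for all $i$.

\smallskip
\noindent\emph{Littlewood identity} \cite{Sta}, \cite[Section 5]{OSZ}. If $\Real w_i>\max\{0,-\eps\}$ for all $i$, then $\int_{\R^k}\Lambda^k_\eps\psi_w=H_\eps(w)$, and the integral converges absolutely.

\smallskip
\noindent\emph{Plancherel theorem}, see \cite[Section 2]{OSZ}. For $\eta\in\R$, let $L^2_\eta=\{F:e^{-\eta\Sigma x}F\in L^2(\R^m)\}$. The transform $\widehat F(w)=\int F\psi_w$ extends to a unitary map from $L^2_\eta$ onto the symmetric functions on $(\eta+\I\R)^m$ that are square integrable for
\[
\Delta(dw)=\frac1{m!}\prod_{i\neq j}\frac1{\Gamma(w_i-w_j)}\prod_i\frac{dw_i}{2\I\pi}.
\]
This is the usual statement for $\eta=0$, and the general case follows by shifting $w$. In particular,
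\begin{equation}\label{eq:parseval}
\int F_1F_2=\int_{(\eta+\I\R)^m}\widehat F_1(w)\widehat F_2(-w)\,\Delta(dw),\qquad F_1\in L^2_\eta,\ F_2\in L^2_{-\eta}.
\end{equation}

\smallskip
Since $\Psi_a(x/y)\leq\prod_if_a(x_i-y_i)$, Young's inequality shows that $U_a$ for $a>-\eta$, and $D_a$ for $a>\eta$, are bounded on $L^2_\eta$. By the Baxter relation they multiply the transform by $\prod_i\Gamma(a+w_i)$ and $\prod_i\Gamma(a-w_i)$ respectively.

Boundary states are not square integrable, so we extend the transform. Call $Y\in L^2_{\rm loc}$ \emph{admissible} if $|Y|U_a\in L^2_\eta$ for all $a>-\eta$. Let $Y_R$ be the restriction of $Y$ to the ball of radius $R$. By dominated convergence, $Y_RU_a\to YU_a$ in $L^2_\eta$. Hence $\widehat{Y_R}$ converges locally in $L^2(\Delta)$ to a function, which we denote by $\widehat Y$, and
\begin{equation}\label{eq:mult}
\widehat{YU_a}=\prod_i\Gamma(a+w_i)\,\widehat Y,\qquad \widehat{YD_a}=\prod_i\Gamma(a-w_i)\,\widehat Y.
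\end{equation}
The second identity holds, by the same argument, whenever $a>\eta$ and $|Y|D_a\in L^2_\eta$.

\begin{lemma}\label{lem:adm}
Let $|\eps|<\eta$ and $C\in L^2_\eta(\R^l)$. Then $\Lambda_\eps^k$ and $\Lambda^k_\eps\otimes C$ are admissible, and $\widehat{\Lambda^k_\eps}=H_\eps$.
\end{lemma}
\begin{proof}
Put $\eps_i=(-1)^i\eps$ and $x_{k+1}=0$, so that
\[
(\Lambda_\eps^kU_a)(x)=\prod_{i=1}^k\int e^{\eps_iy}f_a(x_i-y)\exp(-e^{x_{i+1}-y})\,dy.
\]
Fix $0<\delta<\min\{\eta-|\eps|,\eta+a\}$. Let $\eta_i=\eta-\delta\operatorname{sgn}(x_i)$ and $\beta_i=\sum_{j\leq i}(\eta_j-\eps_j)>0$. In the $i$th factor, use $\exp(-e^r)\leq Ke^{-\beta_ir}$. The integrals converge because $a+\eps_i+\beta_i\geq a+\eta_i>0$, and we obtain
\[
(\Lambda_\eps^kU_a)(x)\leq K'e^{\sum_i\eta_ix_i}=K'e^{\eta\Sigma x-\delta\sum_i|x_i|}.
\]
Thus $\Lambda_\eps^k$ is admissible, and its transform is given by the Littlewood identity. Dropping one negative term in the exponent of $\Psi_a$ gives $|\Lambda^k_\eps\otimes C|U_a\leq(\Lambda_\eps^kU_a)\otimes(|C|U_a)$, which is in $L^2_\eta$.
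\end{proof}

\subsection{Local moves}
For $A,B>0$ let $\K_\theta(A,B)=\int_\R e^{\theta x-Ae^{-x}-Be^x}dx$. The substitution $x\mapsto\log(A/B)-x$ gives
\begin{equation}\label{eq:toggle}
\K_\theta(A,B)=(A/B)^\theta\,\K_{-\theta}(A,B).
\end{equation}
The following identities are multi-layer versions of those in \cite[Section 3]{BCY}. We prove them because the number of layers varies from one vertex to the next.

\begin{lemma}\label{lem:moves}
Let $a,r\in\R$.
\begin{enumerate}
\item[(i)] Let $\la\in\R^{m+1}$ and $\kappa'\in\R^{m'}$, where $m\geq1$ and either $m'=m$, or $m'=m+1$ and $a<0$. Then
\begin{multline*}
f_{2a}\big(r-\log(e^{\la_1}+e^{\kappa'_1})\big)\int_{\R^m}\Psi_a(\la/\kappa)\Psi_a(\kappa'/\kappa)\,d\kappa\\
=\Gamma(-2a)^{m-m'}\int_{\R^{m'}}\Psi_a\big((r,\nu)/\la\big)\Psi_a\big((r,\nu)/\kappa'\big)\,d\nu.
\end{multline*}
\item[(ii)] Let $m\geq0$ be even, $\mu\in\R^{m+1}$ and $v>a$. Then
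\[
f_{a+v}(r-\mu_1)\int_{\R^m}\Psi_a(\mu/\la)B_v(\la)\,d\la=\frac1{\Gamma(v-a)}\int_{\R^{m+1}}\Psi_a\big((r,\nu)/\mu\big)B_v(r,\nu)\,d\nu.
\]
\item[(iii)] For $k\geq1$ and $\eps\in\R$, we have $(\Lambda^k_\eps U_a)(\kappa)=e^{-(a+\eps)\kappa_1}(\Lambda^k_{-\eps}U_{-a})(\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $i\leq m'$ put $A_i=e^{\la_i}+e^{\kappa_i'}$ and $B_i=e^{-\la_i}+e^{-\kappa'_i}$, so that $A_i/B_i=e^{\la_i+\kappa'_i}$. If $m'=m$, put $A_{m+1}=e^{\la_{m+1}}$ and $B_{m+1}=1$. With $S=\Sigma\la+\Sigma\kappa'$, the two sides are $e^{-2ar-A_1e^{-r}}$ times
\[
e^{-aS}A_1^{2a}\prod_{i=1}^m\K_{2a}(A_{i+1},B_i)\qquad\text{and}\qquad e^{aS}B_{m+1}^{2a}\prod_{i=1}^m\K_{-2a}(A_{i+1},B_i).
\]
They agree by \eqref{eq:toggle}, since $\prod_{i\leq m+1}A_i/B_i=e^S$.

(ii) Put $\theta_i=a+(-1)^iv$. The two sides are $e^{-(a+v)r-e^{\mu_1-r}}$ times
\[
e^{-a\Sigma\mu+(a+v)\mu_1}\prod_{i=1}^m\K_{\theta_i}(e^{\mu_{i+1}},e^{-\mu_i})\quad\text{and}\quad e^{a\Sigma\mu+(v-a)\mu_{m+1}}\prod_{i=1}^m\K_{-\theta_i}(e^{\mu_{i+1}},e^{-\mu_i}).
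\]
They agree by \eqref{eq:toggle}, since $(a+v)\mu_1+\sum_i\theta_i(\mu_i+\mu_{i+1})=2a\Sigma\mu+(v-a)\mu_{m+1}$.

(iii) Put $\theta_i=a+(-1)^i\eps$, $A_i=e^{\kappa_{i+1}}$ for $i<k$, and $A_k=1$. Then
\[
(\Lambda^k_\eps U_a)(\kappa)=e^{-a\Sigma\kappa}\prod_{i=1}^k\K_{\theta_i}(A_i,e^{-\kappa_i}).
\]
Apply \eqref{eq:toggle} to each factor, and use
\begin{equation}\label{eq:prefactor}
\prod_{i=1}^k(A_ie^{\kappa_i})^{\theta_i}=e^{-(a+\eps)\kappa_1+2a(\kappa_1+\dots+\kappa_k)}A_k^{\theta_k}.\qedhere
\end{equation}
\end{proof}

\subsection{Boundary states}
In this subsection $\eta\geq1$, $|u|<1$ and $\eps\in\{u,-u\}$. Let $\cc$ be a finite list of real numbers larger than $\eta$, of length $l$. In any number of variables, define
\[
g_c(w)=\frac{\Gamma(c-w)}{\Gamma(c+w)},\qquad H_{\eps,\cc}(w)=H_\eps(w)\prod_{c\in\cc}\frac{\prod_ig_c(w_i)}{\Gamma(c+\eps)}.
\]
We need the following inequality, valid for real $y_i$:
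\begin{align}
E(y)&:=\sum_{i<j}\big(|y_i+y_j|-|y_i-y_j|\big)+\sum_i|y_i|\nonumber\\
&=\int_0^\infty\Big(\sum_i\operatorname{sgn}(y_i)\mathbf 1_{|y_i|>r}\Big)^2dr\ \geq0.\label{eq:E}
\end{align}
It follows from $|x+y|-|x-y|=2\operatorname{sgn}(xy)\min\{|x|,|y|\}$.

\begin{lemma}\label{lem:core}
In exactly $l$ variables, $H_{\eps,\cc}$ is square integrable for $\Delta$ on $(\eta+\I\R)^l$.
\end{lemma}
\begin{proof}
Write $w_i=\eta+\I y_i$ and $\langle y\rangle=1+|y|$. For fixed $x>0$ we have $|\Gamma(x+\I y)|\asymp\langle y\rangle^{x-1/2}e^{-\pi|y|/2}$, and also $|\Gamma(\I y)|^{-2}\leq|y|e^{\pi|y|}$. So the integrand is at most a constant times
\[
e^{-\pi E(y)}\prod_{i<j}|y_i-y_j|\,\langle y_i+y_j\rangle^{4\eta-1}\prod_i\langle y_i\rangle^{2\eps+2\eta-1-4\eta l}.
\]
The factor indexed by $i<j$ is at most $(\langle y_i\rangle\langle y_j\rangle)^{4\eta}$. By \eqref{eq:E}, the expression is at most $\prod_i\langle y_i\rangle^{2\eps-2\eta-1}$, which is integrable.
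\end{proof}

\begin{definition}\label{def:states}
Let $C_{\eps,\cc}\in L^2_\eta(\R^l)$ be the function with transform $H_{\eps,\cc}$. It is real, because $H_{\eps,\cc}(\bar w)=\overline{H_{\eps,\cc}(w)}$. The \emph{boundary states} are
\[
Y^k_{\eps,\cc}=\Lambda^k_\eps\otimes C_{(-1)^k\eps,\,\cc}\quad\text{on }\R^{k+l},\qquad k\geq0,
\]
where a factor with no variables equals $1$.
\end{definition}

These functions are admissible by Lemma \ref{lem:adm}. By construction,
\begin{equation}\label{eq:peel}
Y^{k+1}_{\eps,\cc}(r,\nu)=e^{-\eps r}\,Y^k_{-\eps,\cc}(\nu),\qquad k\geq1.
\end{equation}
When $l=1$, the Mellin transform of Kummer's function gives
\begin{equation}\label{eq:kummer}
C_{\eps,(c)}(x)=\frac{e^{cx}}{\Gamma(2c)}\,{}_1F_1(c+\eps;2c;-e^x).
\end{equation}
This function does not depend on $\eta$, and it is positive since $c>|\eps|$.

The next proposition is the main step of the paper.

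\begin{proposition}\label{prop:states}
For every list $\cc$ as above and both signs of $\eps$:
\begin{enumerate}
\item[(a)] For all $k\geq0$, the transform of $Y^k_{\eps,\cc}$ is $H_{\eps,\cc}$, taken in $k+l$ variables.
\item[(b)] For all $k\geq1$ and $b>\eta$, we have $|Y^k_{\eps,\cc}|D_b\in L^2_\eta$ and
\[
Y^k_{\eps,\cc}D_b=\Gamma(b+\eps)\,Y^{k-1}_{\eps,\,\cc\cup b}\,U_b\quad\text{a.e.},
\]
where $\cc\cup b$ is the list $\cc$ with $b$ appended.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) holds for the empty list by Lemma \ref{lem:adm}. If (a) and (b) hold for $\cc$, then taking transforms in (b) with \eqref{eq:mult} gives (a) for $\cc\cup b$. It therefore suffices to deduce (b) from (a) for a given list.

For $k=1$, both $Y^1_{\eps,\cc}$ and $Y^0_{\eps,\cc\cup b}=C_{\eps,\cc\cup b}$ belong to $L^2_\eta(\R^{l+1})$. By (a), the two sides of (b) have the same transform, so they are equal.

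Now let $k\geq2$ and $\eps'=(-1)^{k-1}\eps$. For $\kappa\in\R^{k+l}$, write $\kappa^-=(\kappa_1,\dots,\kappa_{k-1})$ and $\kappa^+=(\kappa_k,\dots,\kappa_{k+l})$. Put
\[
J(\kappa)=\int_{\R^{k-1}}\Lambda^{k-1}_\eps(\nu)\,\Psi_b(\kappa^-/\nu)\exp(-e^{\kappa_k-\nu_{k-1}})\,d\nu.
\]
Splitting the kernel $\Psi_b$ after $k-1$ coordinates gives
\begin{equation}\label{eq:factorU}
(Y^{k-1}_{\eps,\cc\cup b}U_b)(\kappa)=J(\kappa)\,(C_{\eps',\cc\cup b}U_b)(\kappa^+).
\end{equation}
On the other side, let $\theta_i=b-(-1)^i\eps$, $A_i=e^{\kappa_i}$ for $i<k$, and $A_k=1+e^{\kappa_k}$. The integrals over the first $k$ coordinates decouple, and
\[
(Y^k_{\eps,\cc}D_b)(\kappa)=e^{b\Sigma\kappa^-}\,\Gamma(\theta_1)A_1^{-\theta_1}\prod_{i=2}^k\K_{-\theta_i}(A_i,e^{-\kappa_{i-1}})\ V(\kappa^+),
\]
where $V(\kappa^+)=\int C_{-\eps',\cc}(y)\Psi_{-b}(\kappa^+/y)\,dy$. Apply \eqref{eq:toggle} to each $\K$. Since $\theta_i+\theta_{i+1}=2b$, the powers combine into $e^{-b\Sigma\kappa^-}A_k^{-\theta_k}$. Moreover,
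\[
e^{-b\Sigma\kappa^-}\prod_{i=2}^k\K_{\theta_i}(A_i,e^{-\kappa_{i-1}})=J(\kappa),
\]
as one sees by calling $\nu_{i-1}$ the integration variable in the $i$th factor. We have $\theta_1=b+\eps$ and $\theta_k=b+\eps'$. The same computation with one coordinate gives $(Y^1_{\eps',\cc}D_b)(\kappa^+)=\Gamma(b+\eps')A_k^{-\theta_k}V(\kappa^+)$. Hence
\begin{equation}\label{eq:factorD}
(Y^k_{\eps,\cc}D_b)(\kappa)=\frac{\Gamma(b+\eps)}{\Gamma(b+\eps')}\,J(\kappa)\,(Y^1_{\eps',\cc}D_b)(\kappa^+).
\end{equation}
Formula \eqref{eq:factorD} also holds with $|Y|$ in place of $Y$ on both sides. As $J(\kappa)\leq(\Lambda_\eps^{k-1}U_b)(\kappa^-)$, this shows that $|Y^k_{\eps,\cc}|D_b\in L^2_\eta$. Finally, \eqref{eq:factorU}, \eqref{eq:factorD} and the case $k=1$ with parameter $\eps'$ give (b).
\end{proof}

\section{Multi-layer Whittaker process}\label{sec:process}

\subsection{General definition}
We treat both initial data together, with an index $s=0$ for the point-to-point case and $s=1$ for the stationary case. When $s=1$ there is an extra parameter $c$, which will be set equal to $u$ at the end. Until Section \ref{sec:continuation} we assume
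\begin{equation}\label{eq:regime}
|u|,|v|<1,\qquad b:=-\alpha>1,\qquad c>b,
\end{equation}
with the convention $c=\infty$ if $s=0$. We consider rows $n\geq1-s$.

The vertex $(i,j)$ carries a vector of length
\[
\ell(i,j)=2s+j+\max\{i-N,0\}.
\]
On row $n$, the leftmost vector has length $m=n+t+2s$ and the rightmost one has even length $2n+2s$. The length increases along the last $p$ edges of the row.

Let $\cc_n$ be the list consisting of $t$ copies of $b$, together with $c$ if $s=1$. Set
\[
Y_n=Y^{n+s}_{u,\cc_n},
\]
defined with $\eta=1$. For $n\leq N$, every $\eta\in[1,c)$ gives the same function, by \eqref{eq:kummer}.

\begin{definition}
For a function $Y$ on $\R^m$, let $\M_n[Y]$ be the image of the measure
\[
Y(\la^0)\prod_{i=1}^N\Psi_\alpha(\la^i/\la^{i-1})\,B_v(\la^N)\,d\la^0\cdots d\la^N,\qquad\la^i\in\R^{\ell(n+i,n)},
\]
under the map to $h=(\la_1^0,\dots,\la_1^N)$.
\end{definition}

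We write $F_z(h)=\exp(-ze^{h_N})$. The measure $\M_n[Y_n]$ may have infinite mass, but the next result shows that $F_z\M_n[Y_n]$ is a finite signed measure.

\subsection{Exact integral formula}
\begin{proposition}\label{prop:integral}
We have $\int F_z\,d\M_n[|Y_n|]<\infty$, and
\begin{equation}\label{eq:integral}
\int F_z\,d\M_n[Y_n]=\frac{\Gamma(v+b)^p\,\Gamma(2b)^{p(p-1)/2}}{\Gamma(u+b)^t\,\Gamma(u+c)^s}\,z^{p\alpha}\,\mathcal I_m\big[\Gamma(u+w)\phi_n(w)g_c(w)^s\big].
\end{equation}
The contour is the line $\eta+\I\R$, with $\eta=1$ if $n\geq N$ and $\eta\in(b,c)$ if $n<N$.
\end{proposition}
\begin{proof}
Let $X_z(\la^0)$ be the integral of $\prod_i\Psi_\alpha(\la^i/\la^{i-1})B_v(\la^N)F_z$ over $\la^1,\dots,\la^N$. Translating all coordinates gives $X_z(y)=z^{p\alpha}X_1(y+\log z)$. On vectors of even length, $B_v(x)e^{-e^{x_1}}=\Lambda_v^{2n+2s}(x^*)$. So \eqref{eq:reflect} gives
\[
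X_1(y)=\big(\Lambda_v^{2n+2s}(D_b^-)^p\,U_\alpha^{N-p}\big)(y^*).
\]
By \eqref{eq:flip} and Lemma \ref{lem:moves}(iii), $\Lambda_v^{k+1}D^-_b=\Gamma(v+b)\Lambda_v^kU_b$ for $k\geq1$. Integrating Lemma \ref{lem:moves}(i) over $r$, with $a=b$ and $m'=m$, gives $U_bD_b^-=\Gamma(2b)D_b^-U_b$. Therefore
\[
X_1(y)=\Gamma(v+b)^p\,\Gamma(2b)^{p(p-1)/2}\,\big(\Lambda_v^m\,U_b^p\,U_\alpha^{N-p}\big)(y^*).
\]
Write the last function as $RU_a$, where $U_a$ is the last of the $N$ operators. All of them have parameter larger than $-\eta$. Since $N\geq2$, Lemma \ref{lem:adm} gives $R\in L^2_\eta$. By \eqref{eq:reflect},
\[
\int Y_n(y)\,(RU_a)\big((y+\log z)^*\big)\,dy=\int(Y_nU_a)(x)\,R\big((x+\log z)^*\big)\,dx.
\]
The second factor on the right belongs to $L^2_{-\eta}$, and its transform at $-w$ is $z^{-\Sigma w}\widehat R(w)$. Since $|Y_n|U_a\in L^2_\eta$, the Cauchy--Schwarz inequality gives the finiteness claim and justifies the exchange of integrals. By \eqref{eq:parseval}, \eqref{eq:mult} and Proposition \ref{prop:states}(a), the last integral equals
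\[
\int z^{-\Sigma w}H_{u,\cc_n}(w)H_v(w)\prod_{i=1}^m\Gamma(b+w_i)^p\,\Gamma(\alpha+w_i)^{N-p}\,\Delta(dw).
\]
This is \eqref{eq:integral}.
\end{proof}

\subsection{Proof of Theorem \ref{th:layers}}
Let $\gamma_n=\Gamma(c+\alpha)/\Gamma(c-\alpha)$ if $s=1$ and $n<N$, and $\gamma_n=1$ otherwise. For $\kappa\in\R^{\ell(n+1,n)}$, let
\[
W_n(\kappa)=\int Y_n(y)\Psi_\alpha(\kappa/y)\,dy.
\]
We first establish the move at the left boundary.

\begin{lemma}\label{lem:left}
For almost every $\kappa$ and every $r\in\R$, with absolutely convergent integrals,
\[
f_{\alpha+u}(r-\kappa_1)\,W_n(\kappa)=\gamma_n\int Y_{n+1}(r,\nu)\,\Psi_\alpha\big((r,\nu)/\kappa\big)\,d\nu.
\]
\end{lemma}
\begin{proof}
Let $k=n+s\geq1$. By \eqref{eq:peel} and \eqref{eq:flip}, the claim is equivalent to
\begin{equation}\label{eq:leftgoal}
W_n(\kappa)=\gamma_n\,e^{-(\alpha+u)\kappa_1}\,(Y^k_{-u,\cc_{n+1}}U_b)(\kappa).
\end{equation}
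The right-hand side converges absolutely for almost every $\kappa$, by admissibility.

Suppose that $n\geq N$. Then $\cc_{n+1}=\cc_n\cup b$, and Proposition \ref{prop:states}(b) gives
\[
Y^k_{-u,\cc_{n+1}}U_b=\Gamma(b-u)^{-1}\,Y^{k+1}_{-u,\cc_n}D_b.
\]
Now $Y^{k+1}_{-u,\cc_n}(r,y)=e^{ur}Y_n(y)$ by \eqref{eq:peel}. Using \eqref{eq:flip} again,
\[
(Y^{k+1}_{-u,\cc_n}D_b)(\kappa)=W_n(\kappa)\int e^{(u-b)r-e^{\kappa_1-r}}dr=\Gamma(b-u)\,e^{(\alpha+u)\kappa_1}\,W_n(\kappa).
\]
This proves \eqref{eq:leftgoal}, and absolute convergence again follows from Proposition \ref{prop:states}(b).

Suppose that $n<N$. Then $\cc_{n+1}=\cc_n$ and $W_n=Y_nU_\alpha$. If $s=0$, \eqref{eq:leftgoal} is Lemma \ref{lem:moves}(iii). If $s=1$, repeat the proof of Lemma \ref{lem:moves}(iii) with $A_k=1+e^{\kappa_{k+1}}$. By \eqref{eq:prefactor}, it remains to check that for $\eps=(-1)^ku$,
\[
(1+e^x)^{\alpha+\eps}\,(C_{\eps,(c)}U_\alpha)(x)=\gamma_n\,(C_{-\eps,(c)}U_{-\alpha})(x).
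\]
By \eqref{eq:kummer}, for $a>-c$,
\[
(C_{\eps,(c)}U_a)(x)=\frac{\Gamma(c+a)}{\Gamma(2c)}\,e^{cx}\,{}_2F_1(c+\eps,c+a;2c;-e^x).
\]
The required identity is therefore Euler's transformation of ${}_2F_1$.
\end{proof}

For $s=0$, the positive measures $P_n$ were defined in Section \ref{sec:introlayers}. For $s=1$, let $P_0=\M_0[Y_0]$, which is positive. Let $P_n$ be its evolution under \eqref{eq:rec}, again with the unnormalized densities $f_\theta$.

\begin{proposition}\label{prop:dynamics}
Under \eqref{eq:regime}, we have $F_zP_n=\mathcal N_n^{-1}F_z\M_n[Y_n]$ as measures, where
\[
\mathcal N_n=\Gamma(v+b)^n\,\Gamma(2b)^{p(p-1)/2+t(N-1)}\left(\frac{\Gamma(c-\alpha)}{\Gamma(c+\alpha)}\right)^{sp}.
\]
\end{proposition}
\begin{proof}
For $s=1$ and $n=0$ this is the definition. For $s=0$ and $n=1$, the density of $P_1$ is
\[
\Lambda^1_u(h_0)\prod_{i=1}^{N-1}\Psi_\alpha(h_i/h_{i-1})\cdot e^{-\alpha h_{N-1}}f_{\alpha+v}(h_N-h_{N-1}),
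\]
and we conclude by Lemma \ref{lem:moves}(ii) with $m=0$.

Assume the claim for row $n$. Let $F$ be a measurable function of row $n+1$ with $0\leq F\leq F_z$. Let $TF$ be the function of row $n$ obtained by integrating $F$ over the weights of row $n+1$. Singling out $r=\log Z(n+1,n+1)$, we can write
\[
TF(h)=\int f_{\alpha+u}(r-h_1)\,T'F(r,h_2,\dots,h_N)\,dr.
\]

Fix a vector $\mu^0$ at the vertex $(n+1,n+1)$. For $i=n+2,\dots,n+N$ in turn, apply Lemma \ref{lem:moves}(i) to replace the vertex $(i-1,n)$ by $(i,n+1)$. The factor $f_{2\alpha}$ in that lemma is the kernel of \eqref{eq:rec}. The case $m'=m+1$ occurs exactly when $i>N$, that is, $\min\{n,N-1\}$ times. Then apply Lemma \ref{lem:moves}(ii) to replace $(n+N,n)$ by $(n+N+1,n+1)$. All integrands are nonnegative, and we obtain
\begin{multline}\label{eq:sweep}
\int\Psi_\alpha(\mu^0/\la^1)\prod_{i=2}^N\Psi_\alpha(\la^i/\la^{i-1})B_v(\la^N)\,T'F(\mu_1^0,\la_1^2,\dots,\la^N_1)\,d\la^1\cdots d\la^N\\
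=\frac1{d_n}\int\prod_{i=1}^N\Psi_\alpha(\mu^i/\mu^{i-1})B_v(\mu^N)\,F(\mu_1^0,\dots,\mu^N_1)\,d\mu^1\cdots d\mu^N,
\end{multline}
with $d_n=\Gamma(v+b)\Gamma(2b)^{\min\{n,N-1\}}$.

Integrate \eqref{eq:sweep} against $Y_{n+1}(\mu^0)\,d\mu^0$. This converges absolutely by Proposition \ref{prop:integral}. On the left, integrate first over all coordinates of $\mu^0$ except the top one, using Lemma \ref{lem:left}. Let $\M'[W]$ be the top layer marginal of $W(\la^1)\prod_{i\geq2}\Psi_\alpha(\la^i/\la^{i-1})B_v(\la^N)$. We find that $\int TF\,d\M'[|W_n|]<\infty$ and
\[
\int TF\,d\M'[W_n]=\frac{\gamma_n}{d_n}\int F\,d\M_{n+1}[Y_{n+1}].
\]
For every $K>0$, the induction hypothesis and Fubini's theorem give
\[
\int\min\{TF,KF_z\}\,d\M'[W_n]=\mathcal N_n\int\min\{TF,KF_z\}\,dP_n.
\]
Let $K\to\infty$, using dominated convergence on the left and monotone convergence on the right. Since $\int TF\,dP_n=\int F\,dP_{n+1}$ and $\mathcal N_{n+1}=\mathcal N_nd_n/\gamma_n$, the claim holds for row $n+1$.
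\end{proof}

Theorem \ref{th:layers} is the case $s=0$, together with Proposition \ref{prop:states}(a).

\subsection{Proof of Theorems \ref{th:wedge} and \ref{th:stat}}\label{sec:continuation}
Propositions \ref{prop:integral} and \ref{prop:dynamics} show that, under \eqref{eq:regime},
\begin{equation}\label{eq:master}
\int F_z\,dP_n=\frac{z^{p\alpha}}{G(-\alpha)^t}\left(\frac{\Gamma(c+\alpha)^p}{\Gamma(c-\alpha)^p\,\Gamma(c+u)}\right)^{s}\mathcal I_m\big[\Gamma(u+w)\phi_n(w)g_c(w)^s\big].
\end{equation}
We now continue both sides analytically. For $s=1$ and complex parameters, we define $P_0=\M_0[\Lambda_u^1\otimes C_{-u,(c)}]$ using \eqref{eq:kummer}.

\begin{lemma}\label{lem:entire}
Let $F$ be a measurable function with $|F|\leq F_z$. Then $\int F\,dP_n$ is holomorphic on $\mathcal O$, where $\mathcal O=\C^3$ if $s=0$, and
\[
\mathcal O=\big\{(\alpha,u,v,c):\Real c>\max\{0,-\Real\alpha,-\Real v\}\big\}\quad\text{if }s=1.
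\]
\end{lemma}
\begin{proof}
It suffices to dominate the integrand locally uniformly in the parameters.

Let $s=0$. The partition function $Z_n$ is at least the geometric mean of the weights of all paths. Every vertex lies on some path, so $Z_n\geq\prod\omega_{i,j}^{q_{i,j}}$ with all $q_{i,j}>0$. Hence $F_z\leq K_\sigma\prod\omega_{i,j}^{-\sigma q_{i,j}}$ for every $\sigma>0$. For $\sigma$ large, each function $|f_\theta(r)|e^{-\sigma qr}$ is integrable, locally uniformly in $\theta\in\C$.

Let $s=1$. The bound $|{}_1F_1(A;B;-y)|\leq K(1+y)^{-\Real A}$ for $y\geq0$ holds locally uniformly in $A$ and in $\Real B>0$. So $|C_{-u,(c)}(x)|$ is bounded by a sum of two exponentials $Ke^{\beta x}$ with $\beta>\max\{-\Real\alpha,-\Real v\}$. We may now take $\alpha,u,v$ real. Write $x_0,\dots,x_N$ for the second layer, and drop all interaction factors $\exp(-e^{x_i-h_{i-1}})$ except the last. The integral over the second layer is then at most a sum of two terms
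\[
K\int e^{\beta x_0}\prod_{i=1}^Nf_\alpha(x_i-x_{i-1})\,e^{vx_N-e^{x_N-h_{N-1}}}dx=K\,\Gamma(\alpha+\beta)^N\,\Gamma(v+\beta)\,e^{(v+\beta)h_{N-1}}.
\]
Thus $|P_0|$ is dominated by a sum of two product measures, under which $h_0$ and the increments $h_i-h_{i-1}$ have densities of the form $f_\theta$. View their exponentials as weights on row $0$, with paths starting at $(0,0)$. The argument for $s=0$ then applies.
\end{proof}

Consider now the right-hand side of \eqref{eq:master}. Its one-variable factor has two families of poles, with $k\in\Z_{\geq0}$:
\begin{itemize}
\item the set $\mathcal P$, consisting of the points $-\alpha+k$ if $t\geq1$ and the points $c+k$ if $s=1$;
\item the \emph{left poles}, which are among $-u-k$, $-v-k$, $\alpha-k$ and, if $n<N$, $-\alpha-k$.
\end{itemize}
Let $\Omega$ be obtained from $\mathcal O$ by removing the hyperplanes on which one of $-2\alpha$, $u-\alpha$, $v-\alpha$ or, if $s=1$, one of $c-\alpha$, $c+u$ is a nonpositive integer. The set $\Omega$ is open and connected. On $\Omega$, no point of $\mathcal P$ is a left pole, and no sum of two points of $\mathcal P$ is a nonpositive integer.

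Given a point of $\Omega$, choose $\eta>0$ larger than the real parts of all left poles and of all points of $-\mathcal P$, such that $\eta+\I\R$ avoids $\mathcal P$. Let $\mathcal C$ be this line together with small clockwise circles around the points of $\mathcal P$ to its left. For sufficiently small circles, the integrand of \eqref{eq:defI} has no singularity on $\mathcal C^m$. Counted with signs, the one-variable factor contains $N+2$ Gamma functions. By Stirling's formula, the integrand is therefore bounded by a polynomial in $y=\operatorname{Im}w$ times
\[
\exp\Big(-\pi E(y)-\frac{\pi N}2\sum_i|y_i|\Big).
\]
This holds locally uniformly in the parameters and in $\Real w$, away from the poles. By \eqref{eq:E}, the integral converges absolutely.

The integral does not depend on the radii or on $\eta$. Indeed, move the line to the right for one variable $w_i$ at a time. The poles of $\Gamma(w_i+w_j)$ stay to the left of it, so only points of $\mathcal P$ are crossed, and the new circles account for them. A single contour works for all nearby parameters, so the right-hand side of \eqref{eq:master} is holomorphic on $\Omega$. Under \eqref{eq:regime}, the line in Proposition \ref{prop:integral} is a contour of this type, with no circles. Hence \eqref{eq:master} holds on all of $\Omega$.

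For $s=0$ and parameters as in Definition \ref{def:model}, the left-hand side of \eqref{eq:master} is $G(\alpha)^n\,\E[e^{-zZ_n}]$. This proves Theorem \ref{th:wedge}.

For $s=1$, take $\alpha,u,v>0$ and $c=u$. Then $C_{-u,(u)}(x)=e^{ux}/\Gamma(2u)$, so the left boundary state is $B_u(\la)f_0(\la_1)/\Gamma(2u)$. All other factors are invariant under a common translation of the coordinates. So $P_0$ is $\mathcal Z_N/\Gamma(2u)$ times the product of $f_0(h_0)\,dh_0$ and the law of the top layer increments under \eqref{eq:twolayer}. Since
\[
\int_\R f_0(r)e^{-ye^r}dr=2K_0(2\sqrt y),
\]
the left-hand side of \eqref{eq:master} equals
\[
\frac{\mathcal Z_N\,G(\alpha)^n}{\Gamma(2u)}\,\E\Big[2K_0\big(2\sqrt{zZ_n}\big)\Big].
\]
Finally $\Gamma(u+w)g_u(w)=\Gamma(u-w)$, and Theorem \ref{th:stat} follows.\qed

\section{Application to the open KPZ equation}\label{sec:KPZ}
Let $\mathsf p_\tau(x,y)$ be the heat kernel of $\frac12\partial_x^2$ on $[0,L]$, with the Robin boundary conditions given before Corollary \ref{cor:KPZ}. By definition,
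\begin{equation}\label{eq:chaos}
Z^{\rm SHE}(\tau,L)=\sum_{j\geq0}\int\prod_{i=0}^j\mathsf p_{\tau_{i+1}-\tau_i}(x_i,x_{i+1})\prod_{i=1}^j\xi(d\tau_i\,dx_i).
\end{equation}
Here $(\tau_0,x_0)=(0,0)$, $(\tau_{j+1},x_{j+1})=(\tau,L)$, and the integral is over $0<\tau_1<\dots<\tau_j<\tau$ and $x_i\in[0,L]$.

Corollary \ref{cor:KPZ} follows from Theorem \ref{th:wedge} and the next proposition. The proposition is a one-point version, for point-to-point data, of the convergence conjectured in \cite[Conjecture 4.2]{BCY}. Its proof is the usual chaos expansion argument of \cite{AKQ}, which was adapted to one boundary in \cite{Wu,BC}.

\begin{proposition}\label{prop:conv}
Under the scaling of Corollary \ref{cor:KPZ}, $\delta^{-2n-N}Z_n$ converges in distribution to $Z^{\rm SHE}(\tau,L)$.
\end{proposition}
\begin{proof}
Give the vertex $(i,j)$ the time $k=i+j-2$ and the position $x=i-j$. The final time is $M=2n+N-2$, and $\delta^2M\to\tau$. The mean weight is $\delta/2$ in the bulk and $\delta\rho(x)$ on the walls, where
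\[
\rho(0)=\big(1+\delta(u-\tfrac12)\big)^{-1},\qquad\rho(N)=\big(1+\delta(v-\tfrac12)\big)^{-1}.
\]
Set $\rho=1$ in the bulk. Write $\omega/\E\omega=1+\sigma(x)\chi(k,x)$, where the $\chi(k,x)$ are independent and centred, with variance one and uniformly bounded fourth moments. We have $\sigma^2=\delta/(2-\delta)$ in the bulk and $\sigma^2=O(\delta)$ on the walls. Let $S$ be the simple random walk on $\{0,\dots,N\}$, reflected at both ends. Then
\begin{equation}\label{eq:FK}
\delta^{-2n-N}Z_n=\delta^{-1}\,\E^S_0\Big[\prod_{k=0}^M\rho(S_k)\big(1+\sigma(S_k)\chi(k,S_k)\big);\ S_M=N\Big].
\end{equation}
We will use the elementary bound, valid for $j\leq k+1$,
\begin{equation}\label{eq:dirichlet}
\sum_{k_0+\dots+k_j=k}\ \prod_{i=0}^j(k_i+1)^{-1/2}\leq\frac{K^{j+1}(k+1)^{(j-1)/2}}{\Gamma(\frac{j+1}2)}.
\end{equation}
It follows by comparing with the coefficients of $(1-y)^{-(j+1)/2}$. For fixed $j\geq1$, the terms with some $k_i\leq\epsilon k$ contribute $O(\sqrt\epsilon\,k^{(j-1)/2})$ as $k\to\infty$.

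\smallskip
\noindent\emph{The mean kernel.} Let $q_k(x,y)=\E^S_x[\prod_{l=1}^k\rho(S_l);\,S_k=y]$. We claim that, for $k\leq M$,
\begin{equation}\label{eq:llt}
q_k(x,y)\leq K(k+1)^{-1/2},\qquad q_k(x,y)=2\delta\,\pi(y)\,\mathsf p_{\delta^2k}(\delta x,\delta y)+o(\delta),
\end{equation}
where $\pi=\frac12$ on the walls and $\pi=1$ in the bulk. The second estimate is for $k+x+y$ even, uniformly for $\delta^2k$ bounded away from $0$.

If $\rho\equiv1$, both estimates hold with the Neumann kernel, by the method of images and the local limit theorem on $\Z$. In general, expand the product of the factors $1+(\rho-1)$. By \eqref{eq:dirichlet}, the term with $j$ factors $\rho-1$ is at most $(k+1)^{-1/2}K^{j+1}/\Gamma(\frac{j+1}2)$. This is summable in $j$ and gives the first estimate. After removing short time gaps, each term is a Riemann sum. In the limit, an insertion at the left wall has weight $-\frac12(u-\frac12)\,d\tau$, and one at the right wall has weight $-\frac12(v-\frac12)\,d\tau$. The resulting series is the Duhamel expansion of $\mathsf p$ around the Neumann kernel. This proves \eqref{eq:llt}.

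\smallskip
\noindent\emph{The chaos expansion.} Expand \eqref{eq:FK} in the variables $\chi$. The coefficient of $\prod_{i=1}^j\chi(k_i,x_i)$, for $k_1<\dots<k_j$, is
\[
\delta^{-1}\rho(0)\prod_{i=0}^jq_{k_{i+1}-k_i}(x_i,x_{i+1})\prod_{i=1}^j\sigma(x_i),
\]
with $(k_0,x_0)=(0,0)$ and $(k_{j+1},x_{j+1})=(M,N)$. In its square, bound one copy of each $q$ by \eqref{eq:llt}. Summing the other copies over the positions gives $q_M(0,N)=O(\delta)$. By \eqref{eq:dirichlet}, the $j$th chaos has second moment at most $K^{j+1}/\Gamma(\frac{j+1}2)$.

By the same bound, tuples with a time gap smaller than $\epsilon M$ contribute $O(\sqrt\epsilon)$ to this second moment. Among the remaining tuples, those with a site on a wall contribute $O(\delta)$. For all others, \eqref{eq:llt} shows that the coefficient is $(2\delta^3)^{j/2}$ times the $j$th kernel of \eqref{eq:chaos}, up to a uniform error $o(\delta^{3j/2})$. Each lattice site occupies an area $2\delta^3$, so the rescaled kernels converge in $L^2$ to those of \eqref{eq:chaos}.

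We conclude with \cite[Theorem 2.3]{CSZ}. It states that a multilinear polynomial in independent centred variables, with unit variance and uniformly integrable squares, converges in distribution to the corresponding Wiener chaos series, provided that each rescaled kernel converges in $L^2$ and the second moments of the chaoses are summable uniformly. These are the conditions just verified.
\end{proof}

\end{document}
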